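# A characterization of the Floquet determinants of periodic matrix Dirac and Hill operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a function to be the Floquet determinant of a self-adjoint Dirac or Schrödinger operator with a periodic, square-integrable matrix potential of any size. This extends to systems the characterization of discriminants due to Marchenko–Ostrovskii and Misyura. No smallness, genericity or finite-gap assumption is made.

## 1. Introduction

### The problem

Let $p,q\ge1$, $N=p+q$ and $J=\operatorname{diag}(I_p,-I_q)$. For $v\in L^2(\mathbb R/\mathbb Z;\mathbb C^{p\times q})$ consider the self-adjoint Dirac system

$$\psi'=(-i\lambda J+Q)\psi,\qquad Q=\begin{pmatrix}0&v\\ v^*&0\end{pmatrix}.\tag{1}$$

Let $M_v(\lambda)$ be its monodromy matrix and $P_v(\lambda,z)=\det(z-M_v(\lambda))$ its *Floquet determinant*. The case $(p,q)=(1,2)$ is the Manakov operator. For a Hermitian $V\in L^2(\mathbb R/\mathbb Z;\mathbb C^{m\times m})$, let $\Delta_V(E,z)$ be the Floquet determinant of the Hill equation $-\phi''+V\phi=E\phi$.

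The zeros of the determinant at $z=e^{i\theta}$ are the Bloch eigenvalues with quasimomentum $\theta$. By Hadamard factorization, knowing the determinant is the same as knowing the dispersion relation. The problem is to decide which functions occur.

### Previous results

In the scalar case the problem was solved by Marchenko and Ostrovskii [12] for $m=1$ and by Misyura [13] for $p=q=1$. Complex scalar potentials were treated by Sansuc and Tkachenko [16], Tkachenko [17] and Makin [11].

For periodic systems, Chelkak and Korotyaev [2] and Korotyaev [8–10] found necessary conditions, including asymptotics and trace formulas. Carlson [1] obtained local spectral coordinates for complex matrix potentials. Algebraic curves give finite-gap examples [4]. Full characterizations are known for separated boundary conditions on an interval [3, 14]. Reviewing the inverse problem for systems in 2024, Korotyaev [10] wrote that "there are no results about periodic case". I know of no later characterization.

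### Results

A *monic family* of degree $N$ is a function

$$P(\lambda,z)=\sum_{k=0}^N(-1)^kT_k(\lambda)z^{N-k}=\prod_{j=1}^N\bigl(z-z_j(\lambda)\bigr)$$

with $T_0=1$ and all $T_k$ entire. We call it *hyperbolic* if:

* **(H1)** the roots never vanish, and the roots at $\bar\lambda$ are $1/\overline{z_j(\lambda)}$, with multiplicity;
* **(H2)** for each $z$ with $|z|=1$, the function $P(\cdot,z)$ has only real zeros.

Put $\gamma=\gamma_P=\sum_j\log^+|z_j|$. Let $T_k^0$ be the coefficients of the free determinant $P_0=(z-e^{-i\lambda})^p(z-e^{i\lambda})^q$. Set $a_k=\min(k,2p-k)$ and $b_k=\min(k,2q-k)$.

**Theorem 1.** *For a monic family $P$ of degree $N=p+q$ the following are equivalent.*

**(a)** *$P=P_v$ for some $v\in L^2(\mathbb R/\mathbb Z;\mathbb C^{p\times q})$.*

**(b)** *$P$ is hyperbolic and, as $y\to+\infty$, its roots can be numbered so that*
$$z_j(iy)=e^{y}\bigl(1+O(1/y)\bigr)\quad(j\le p),\qquad z_j(iy)=e^{-y}\bigl(1+O(1/y)\bigr)\quad(j>p).$$

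**(c)** *$P$ is hyperbolic, $\int_{\mathbb R}\gamma(t)\,dt<\infty$, and*
$$T_k(\lambda)=T_k^0(\lambda)+\int_{-a_k}^{b_k}\tau_k(t)e^{i\lambda t}\,dt,\qquad \tau_k\in L^2,\quad 1\le k\le N.$$

*Suppose these conditions hold. If $P$ is even, meaning $p=q$ and $P(-\lambda,z)=P(\lambda,z)$, then $v$ can be chosen Hermitian. If $P$ is real, meaning $\overline{P(-\bar\lambda,\bar z)}=P(\lambda,z)$, then $v$ can be chosen real. If $P$ is both, $v$ can be chosen real symmetric.*

**Theorem 2.** *A monic family $\Delta(E,z)$ of degree $2m$ equals $\Delta_V$ for some Hermitian $V\in L^2$ if and only if it is hyperbolic and $m$ of its roots at $E=-y^2$ satisfy*

$$z_j=e^y\bigl(1+O(1/y)\bigr),\qquad \log|z_1\cdots z_m|=my+\frac{c_0}{y}+O(y^{-3})\qquad(y\to+\infty)\tag{2}$$

*for some $c_0\in\mathbb R$. The potential can be chosen real symmetric if and only if, in addition, $\Delta$ is real for real $E$ and $z$.*

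**Corollary 3.** *$\Delta_V$ is a product of two monic families of positive degree if and only if $V$ has the same Floquet determinant as a block diagonal Hermitian $L^2$ potential $V_1\oplus V_2$.*

What is new is the sufficiency of the conditions for $N>2$ and $m>1$. Necessity is essentially known, and we include a short proof. We do not parametrize the isospectral sets.

### Method

One step resembles Makin's argument [11], which builds on [16, 17]. The determinant leaves a divisor on the spectral curve free. Makin chooses it so that the homogeneous inverse problem gives a vanishing sum of squares with weights in a half-plane. That problem then has only the trivial solution, and Liouville's theorem identifies the determinant.

His choice uses the quadratic equation for the multipliers. For $N$ sheets we use instead half of the divisor of $dz/z$, and identity (10) below is the counterpart of his Proposition 1. Two further steps handle infinite genus:

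* an algebraic approximation that preserves hyperbolicity and the Newton polygon (§4);
* a normalization at a point tending to $i\infty$, which turns $\int\gamma<\infty$ into compactness (§§5–6).

The algebra in §5 follows the tradition of [4, 18] and of definite determinantal representations [5–7].

Throughout, $\|\cdot\|$ is the operator norm, $\|f\|_2^2=\int_0^1\operatorname{tr}f^*f$, and $\mathbb C_+$ is the upper half-plane.

## 2. Preliminaries

**Harmonic functions.** Let $u\ge0$ be harmonic in $\mathbb C_+$ and continuous up to $\mathbb R$. By the Herglotz representation, $y\,u(iy)$ is nondecreasing. It is bounded exactly when $u$ is the Poisson integral of an $L^1$ function. In that case we call $u$ *integrable*.

Suppose an entire, possibly matrix-valued, function $F$ satisfies

$$\log\|F(t\pm iy)\|\le c+\kappa y+u(t+iy)\qquad(y>0)\tag{3}$$

with $\kappa\ge0$ and $u$ integrable. Averaging the subharmonic function $\log\|F\|$ over unit discs gives $\|F(\lambda)\|\le c'e^{\kappa|\operatorname{Im}\lambda|}$.

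**The function $\gamma$.** Let $P$ be hyperbolic and suppose

$$e^{-y}z_j(iy)\to1\quad(j\le p),\qquad e^{y}z_j(iy)\to1\quad(j>p).\tag{4}$$

By (H2), at every point of $\mathbb C_+$ there are $p$ *large* roots $z_1,\dots,z_p$ outside the unit circle and $q$ *small* roots inside it. Symmetric polynomials in either group are analytic. Hence $\gamma(\lambda)$ and $\gamma(\bar\lambda)=-\sum_{j>p}\log|z_j(\lambda)|$ are positive harmonic functions with the same continuous boundary values. Therefore

$$\gamma(\lambda)=p\operatorname{Im}\lambda+u(\lambda),\qquad \gamma(\bar\lambda)=q\operatorname{Im}\lambda+u(\lambda)\qquad(\lambda\in\mathbb C_+),\tag{5}$$

where $u$ is the Poisson integral of $\gamma|_{\mathbb R}$. When $\gamma\in L^1(\mathbb R)$ we put
$$h(\lambda)=\frac1{\pi i}\int_{\mathbb R}\frac{\gamma(t)\,dt}{t-\lambda},\qquad\text{so that }\operatorname{Re}h=u.$$

**$J$-inner functions.** An entire matrix function $M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$ is *$J$-inner* if $M^*JM\ge J$ in $\mathbb C_+$ and $M(\bar\lambda)^*JM(\lambda)=J$ everywhere. In particular $\|M(\bar\lambda)\|=\|M(\lambda)^{-1}\|$.

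In $\overline{\mathbb C_+}$ we have $A^*A\ge I+C^*C$. So all singular values of $A$ are at least $1$, and $\rho=CA^{-1}$ is a contraction. Put $s=-A^{-1}B$ and $S=D-CA^{-1}B$. From $M\binom sI=\binom0S$ we get $s^*s+S^*S\le I$, with equality on $\mathbb R$. Also

$$M=\binom I\rho A\,\bigl(I,\ -s\bigr)+\operatorname{diag}(0,S).\tag{6}$$

Since $|\det A\det S|=|\det M|=1$ on $\mathbb R$, it follows that

$$\|M^{\pm1}\|\le3|\det A|,\qquad \det(I-s^*s)=|\det A|^{-2}\qquad\text{on }\mathbb R.\tag{7}$$

We write $u_M=\log|\det A|-p\operatorname{Im}\lambda$. This function is harmonic in $\mathbb C_+$ and continuous up to $\mathbb R$.

## 3. Proof of (a) ⇒ (b) ⇒ (c)

**(a) ⇒ (b).** Equation (1) gives $M_v(\bar\lambda)^*JM_v(\lambda)=J$ and $(\psi^*J\psi)'=2\operatorname{Im}\lambda\,|\psi|^2$. These imply (H1) and (H2).

Let $\lambda=iy$ with $y>0$. Nonzero solutions decaying at $+\infty$ have $\psi^*J\psi<0$, and those decaying at $-\infty$ have $\psi^*J\psi>0$. The dimensions of these two spaces add up to $N$, so they are $q$ and $p$.

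Thus the solutions $\psi=(\psi_1,\psi_2)$ decaying at $+\infty$ satisfy $\psi_1=\beta\psi_2$, where $\beta(x)$ is a periodic strict contraction. It solves $\beta'=2y\beta+v-\beta v^*\beta$, that is,

$$\beta=-\mathcal R_y(v-\beta v^*\beta),\qquad \mathcal R_yf(x)=\int_0^\infty e^{-2yt}f(x+t)\,dt.\tag{8}$$

The operator $\mathcal R_y$ has norm at most $1/(2y)$ on $L^2$, and norm $O(y^{-1/2})$ from $L^2$ to $L^\infty$. Moreover $2y\mathcal R_y\to I$ strongly on $L^2$. Hence

$$\|\beta\|_\infty\to0,\qquad 2y\beta\to-v\ \text{ in }L^2.\tag{9}$$

The small multipliers are those of $\psi_2'=(-y+v^*\beta)\psi_2$. Since $\|v^*\beta\|_{L^1}=O(1/y)$, they equal $e^{-y}(1+O(1/y))$. Reversing $x$ and exchanging the blocks gives the statement for the large multipliers.

**(b) ⇒ (c).** By (5), $u(iy)=O(1/y)$, so $\gamma\in L^1(\mathbb R)$. Put $\zeta_j=e^{i\lambda}z_j$ for $j\le p$ and $\zeta_j=e^{i\lambda}/z_j$ for $j>p$. For $k\ge1$ let
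$$G_k=\frac1p\,e^{-kh}\sum_{j\le p}\zeta_j^k .$$
Since $|z_j|\le e^\gamma$, we have $|G_k|\le e^{k(p-1)\operatorname{Im}\lambda}$ in $\mathbb C_+$. Also $G_k(iy)=1+O(1/y)$. The Phragmén–Lindelöf theorem, applied in the two quadrants and then in $\mathbb C_+$, gives $|G_k|\le1$.

So $1-G_k$ has nonnegative real part and is $O(1/y)$ on the imaginary axis. It is therefore the Cauchy transform of a finite measure. On the line $\operatorname{Im}\lambda=1$, both $1-G_k$ and $h$ thus belong to the ideal $\mathcal I=L^2\cap L^\infty$ of $L^\infty$.

By Newton's identities, the $k$-th elementary symmetric function of $\zeta_1,\dots,\zeta_p$ equals $\binom pk$ modulo $\mathcal I$. The same argument applies to $\zeta_{p+1},\dots,\zeta_N$. Their product has modulus $e^u\ge1$, so the conclusion also holds for their reciprocals. Hence $T_k-T_k^0\in L^2$ on this line.

By (3), (5) and $|T_k|\le2^Ne^\gamma$, each $T_k$ has exponential type. By (b) and (H1), $T_k(iy)=O(e^{a_ky})$ and $T_k(-iy)=O(e^{b_ky})$, and the same bounds hold for $T_k^0$. The Paley–Wiener theorem now gives (c). ∎

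## 4. Algebraic approximation

In §§4–7 we assume (c) and prove (a). Note that $T_N=e^{-i(p-q)\lambda}$, because $-a_N=b_N$. Since $(T_k-T_k^0)(iy)=o(e^{a_ky})$, we have
$$e^{-Ny}P(iy,e^y\zeta)\to\zeta^q(\zeta-1)^p,\qquad e^{-(p-q)y}P(iy,e^{-y}\zeta)\to(-1)^p(\zeta-1)^q.$$
So (4) and (5) hold, with $u$ integrable.

**Lemma 4.** *$P$ is a locally uniform limit of hyperbolic monic families $\Pi$, each of which has the following properties for some integer $n\ge1$, with $w=e^{i\lambda/n}$.*

1. *The coefficients of $\Pi$ are Laurent polynomials in $w$.*
2. *For $|z|=1$, the zeros of $\Pi$ in $w\in\mathbb C\setminus\{0\}$ are simple.*
3. *As $w\to0$, $p$ roots have exact order $|w|^{-n}$ and $q$ roots have exact order $|w|^n$.*

*If $P$ is even or real, so is each $\Pi$.*

**Proof.** *Step 1: rounding frequencies.* In the integrals in (c), replace $e^{i\lambda t}$ by $e^{i\lambda[t]}$, where $[t]$ is the point of $n^{-1}\mathbb Z$ nearest to $t$. Call the resulting family $P_n$. Its $k$-th coefficient is a Laurent polynomial in $w$ with exponents in $[-na_k,nb_k]$.

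Given the value of $T_N$, condition (H1) is equivalent to
$$P(\lambda,z)=(-z)^Ne^{-i(p-q)\lambda}\,\overline{P(\bar\lambda,1/\bar z)}.\tag{$*$}$$
Rounding commutes almost everywhere with $t\mapsto-t$ and with integer translations. So $P_n$ inherits $(*)$, evenness and reality.

The coefficients of $P_n-P$ tend to zero uniformly on the rectangles $|\operatorname{Re}\lambda|\le\pi n$, $|\operatorname{Im}\lambda|\le1$. Indeed, the error there is at most a constant times $\|\tau_k\|_{L^1}$, so by density we may assume $\tau_k\in C_c^1$. The error is then $O(|\lambda|/n)$. It is also $O(1/|\lambda|)$, by integration and summation by parts, because $|1-w|\ge c|\lambda|/n$ on the rectangle. Hence it is $O(n^{-1/2})$.

*Step 2: a zero-free disc.* Fix $\varepsilon\in(0,1)$. For $|z|=1$ put
$$g(w)=e^{-\varepsilon p}\,w^{np}P_n(\lambda+i\varepsilon,z).$$
This is a polynomial of degree at most $nN$. We claim that for all large $n$, uniformly in $z$, it has no zeros in $|w|\le1$.

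On the line $\operatorname{Im}\lambda=\varepsilon$, the function $F=e^{ip\lambda}P(\lambda,z)$ is bounded away from zero, uniformly in $|z|=1$. This follows from (H2) and the Riemann–Lebesgue lemma. By (4) and (5), $e^{ip\lambda}z_1\cdots z_p=e^h$, so
$$F=(-1)^pz^q\exp\Bigl(h+\sum_{j\le p}\operatorname{Log}(1-z/z_j)+\sum_{j>p}\operatorname{Log}(1-z_j/z)\Bigr).$$
The exponent, taken with principal logarithms, is continuous. At both points $\lambda=\pm\pi n+i\varepsilon$ we have $h=o(1)$, the large roots are $(-1)^ne^{\varepsilon}+o(1)$, and the small roots are $(-1)^ne^{-\varepsilon}+o(1)$. So $\arg F$ changes by $o(1)$ between these points.

By Step 1, $P_n/P\to1$ uniformly on this segment. Hence, for large $n$, $g$ does not vanish on $|w|=1$ and has winding number zero there. This proves the claim.

*Step 3: a Hermite–Biehler correction.* Define
$$\Pi(\lambda,z)=\frac{e^{-\varepsilon p}P_n(\lambda+i\varepsilon,z)+e^{-\varepsilon q}P_n(\lambda-i\varepsilon,z)}{e^{-\varepsilon p}+e^{-\varepsilon q}}.$$
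This family is monic and has the same $T_N$. It inherits $(*)$, evenness and reality. It tends to $P$ when $n\to\infty$ and then $\varepsilon\to0$.

For $|z|=1$, identity $(*)$ shows that $w^{np}\Pi$ is a positive multiple of $g+(-z)^Ng^\#$, where $g^\#(w)=w^{nN}\overline{g(1/\bar w)}$. By Step 2, $g^\#/g$ is a Blaschke product of degree $nN$. So $w^{np}\Pi$ has $nN$ simple zeros on the unit circle and no other zeros. This gives (H2) and property 2.

In particular $w^{np}\Pi$ is nonzero at $w=0$. Since $a_k<p$ for $k\ne p$, the $p$-th coefficient of $\Pi$ has a pole of exact order $np$ there. The Newton polygon at $w=0$ therefore has vertices $(0,0)$, $(p,-np)$ and $(N,-n(p-q))$. This is property 3. ∎

## 5. The choice of divisor

Let $\Sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix}$ when $p=q$.

**Lemma 5.** *Let $\Pi$ be as in Lemma 4 and let $y_0>0$. There is a $J$-inner $M$ with $\det(z-M)=\Pi$ such that*
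$$u_M\ge0\ \text{ and }\ \|M^{\pm1}\|\le3e^{\operatorname{Im}\lambda+u_M}\ \text{ in }\mathbb C_+,\qquad u_M(iy_0)=\gamma_\Pi(iy_0)-py_0.$$
*If $\Pi$ is even, then $M(-\lambda)=\Sigma M(\lambda)\Sigma$. If $\Pi$ is real, then $\overline{M(-\bar\lambda)}=M(\lambda)$.*

**Proof.** We work in the variable $w$.

*Step 1: the curve.* By property 3, $z$ is nonconstant on every component of the curve $\Pi=0$. Property 2 then excludes repeated factors. Let $X$ be the compact, possibly disconnected, Riemann surface of this curve. The map $w:X\to\mathbb P^1$ has degree $N$. Write $\mathcal E_a$ for its fibre divisor over $a$.

The zeros and poles of $z$ are exactly the points over $0$ and $\infty$. By (H1), the map $\sigma(w,z)=(1/\bar w,1/\bar z)$ is an antiholomorphic involution of $X$. For a meromorphic function $f$ put $f^\sigma=\overline{f\circ\sigma}$.

Let $X_+=\{|z|<1\}$, $X_-=\{|z|>1\}$ and $\Gamma=\{|z|=1\}$, oriented as $\partial X_+$. By property 2, the plane curve is smooth along $\Gamma$, with local coordinate $z$. By (H2), $\sigma$ fixes $\Gamma$ pointwise. Every component of $X$ meets $\Gamma$ and is therefore $\sigma$-invariant.

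*Step 2: the divisor.* The differential $\omega=dz/(2\pi iz)$ is positive on $\Gamma$. Its divisor is $\mathcal D+\sigma\mathcal D$, where $\mathcal D$ is the part lying in $X_+$. Write $L(\mathcal D)=\{f:(f)+\mathcal D\ge0\}$.

If $f\in L(\mathcal D)$, then $ff^\sigma\omega$ is holomorphic. Cauchy's theorem gives

$$\int_\Gamma|f|^2\,\omega=0,\tag{10}$$

so $L(\mathcal D)=0$. On each component, $\deg\mathcal D$ is the genus minus one. By Riemann–Roch, $\mathcal D$ is nonspecial, and $\mathcal H=L(\mathcal D+\mathcal E_\infty)$ has dimension $N$.

For every $a\in\mathbb P^1$ we have $L(\mathcal D+\mathcal E_\infty-\mathcal E_a)\cong L(\mathcal D)=0$. Hence a basis $f_1,\dots,f_N$ of $\mathcal H$ is a global frame of the rank $N$ bundle $w_*\mathcal O(\mathcal D+\mathcal E_\infty)$.

Multiplication by $z$ thus defines $M(w)\in\operatorname{End}\mathcal H$ by
$$zf_j=\sum_iM_{ij}(w)f_i .$$
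The function $M$ is holomorphic for $w\ne0,\infty$. By property 3, $w^nM^{\pm1}$ are holomorphic at $0$. Evaluation on a generic fibre diagonalizes $M$, so its characteristic polynomial is $\Pi$.

*Step 3: an indefinite form.* For $f,g\in\mathcal H$, the differential $fg^\sigma\omega$ has divisor at least $-\mathcal E_0-\mathcal E_\infty$. Its trace under $w$ has at most simple poles at $0$ and $\infty$, and no other poles. So there is a constant $[f,g]$ with
$$\operatorname{Tr}(fg^\sigma\omega)=-[f,g]\,\frac{dw}{2\pi iw}.$$
Explicitly, for generic $a$,
$$[f,g]=-\sum_{w(x)=a}f(x)\,\overline{g(\sigma x)}\,\nu(x),\qquad \nu=\frac{w\,dz}{z\,dw}=\nu^\sigma.$$
This formula shows that the form is Hermitian. Since $zz^\sigma=1$, it also gives

$$[M(a)f,M(1/\bar a)g]=[f,g].\tag{11}$$

Now let $0<|a|<1$ and $g=M(a)f$. We claim that

$$[g,g]-[f,f]=(1-|a|^2)\int_\Gamma\Bigl|\frac{zf-g}{w-a}\Bigr|^2\omega.\tag{12}$$

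By continuity we may assume that the fibres over $a$ and $1/\bar a$ are unramified and avoid the divisor of $\omega$. With $k(w)=w/\bigl((w-a)(1-\bar aw)\bigr)$, the integrand on $\Gamma$ equals
$$k\,f(f^\sigma-zg^\sigma)\,\omega+k\,g(g^\sigma-z^{-1}f^\sigma)\,\omega .$$
Integrate the first term by residues in $X_+$, where $z$ is holomorphic. Integrate the second in $X_-$, where $1/z$ is holomorphic.

* There are no poles over $0$ or $\infty$, because $k$ vanishes there.
* There are none over $1/\bar a$, because $g^\sigma=z^{-1}f^\sigma$ on that fibre.
* Over $a$ we have $g=zf$. The two terms have the residues of $k(ff^\sigma-gg^\sigma)\omega$ and of its negative, respectively.

Since $\partial X_-=-\Gamma$, the integral equals
$$2\pi i\operatorname*{res}_{w=a}\,k\operatorname{Tr}\bigl((ff^\sigma-gg^\sigma)\omega\bigr)=\frac{[g,g]-[f,f]}{1-|a|^2}.$$
This proves (12).

*Step 4: normalization.* Take $a=e^{-y_0/n}$. Let $\mathcal H_s$ be the spectral subspace of $M(a)$ for the eigenvalues inside the unit circle. It has dimension $q$, by (H2) and property 3.

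For $f\in\mathcal H_s$, the sequence $[M(a)^jf,M(a)^jf]$ is nondecreasing by (12) and tends to $0$. So $[f,f]\le0$. If $[f,f]=0$, then (12) gives $M(a)^jf=z^jf$ for all $j\ge0$. In that case $\int_\Gamma|f|^2\omega=\int_\Gamma|M(a)^jf|^2\omega\to0$, so $f=0$.

Thus the form is negative definite on $\mathcal H_s$. The same argument with negative powers shows that it is positive definite on the complementary spectral subspace. Its signature is therefore $(p,q)$.

Choose a basis in which the form has matrix $J$ and whose last $q$ vectors span $\mathcal H_s$. By (11) and (12), $M$ is $J$-inner as a function of $\lambda$. Moreover $B(a)=0$, and the eigenvalues of $A(a)$ are the large roots. This gives the stated value of $u_M(iy_0)$.

*Step 5: bounds.* By property 3, the matrix $(w^nM)(0)$ has $p$ nonzero eigenvalues, so its rank is at least $p$. Since $\rho,s,S$ are bounded, (6) shows that $(w^nA)(0)$ is invertible.

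So $\det(w^nA)$ has no zeros in $|w|\le1$, and $u_M=\log|\det(w^nA)|$. The maximum principle and (7) give $u_M\ge0$ and $\|w^nM^{\pm1}\|\le3e^{u_M}$.

*Step 6: symmetries.* If $\Pi$ is even, then $\iota(w,z)=(1/w,z)$ preserves $\omega$ and $\mathcal D$ and commutes with $\sigma$. The map $Rf=w\cdot(f\circ\iota)$ is an involution of $\mathcal H$ with
$$[Rf,Rg]=-[f,g],\qquad RM(w)R=M(1/w).$$
So $M(1/a)^j\to0$ on $R\mathcal H_s$, and (11) makes $R\mathcal H_s$ orthogonal to $\mathcal H_s$. Take the first $q$ basis vectors to be the images of the last $q$ under $R$. Then $R=\Sigma$.

If $\Pi$ is real, then $f\mapsto\overline{f(\bar w,\bar z)}$ is an antilinear involution of $\mathcal H$. It conjugates the form and intertwines $M(w)$ with $M(\bar w)$. It preserves $\mathcal H_s$, and commutes with $R$ when $R$ is defined. Choose the basis vectors to be fixed by it. ∎

## 6. Passing to the limit

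**Lemma 6.** *There is a $J$-inner $M$ with $\det(z-M)=P$ such that $u_M$ is nonnegative and integrable, and $\|M(\lambda)^{\pm1}\|\le c'e^{|\operatorname{Im}\lambda|}$. If $P$ is even or real, $M$ has the corresponding symmetries of Lemma 5.*

**Proof.** For each integer $l\ge1$ choose $\Pi_l$ from Lemma 4 so that its coefficients are within $1/l$ of those of $P$ on $|\lambda|\le l$, and so that $\gamma_{\Pi_l}(il)\le\gamma(il)+1/l$. Let $M_l$ be given by Lemma 5 with $y_0=l$, and write $u_l=u_{M_l}$.

Since $u$ is integrable, $u_l(il)\le u(il)+1/l\le c/l$ with $c$ independent of $l$. The monotonicity of $y\,u_l(iy)$ now gives

$$u_l(iy)\le c/y\qquad(0<y\le l).\tag{13}$$

Consequently, for $0\le y\le l-1$,
$$\frac1\pi\int_{\mathbb R}\frac{u_l(t+iy)}{1+t^2}\,dt\le u_l\bigl(i(1+y)\bigr)\le c .$$
By Lemma 5, $\log\|M_l(t\pm iy)\|\le\log3+y+u_l(t+iy)$. Averaging over unit discs shows that the $M_l$ are uniformly bounded on compact subsets of $\mathbb C$.

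Let $M$ be a locally uniform limit of a subsequence. It is $J$-inner, has characteristic polynomial $P$, and keeps the symmetries and the two inequalities of Lemma 5. By (13), $u_M(iy)\le c/y$ for all $y>0$, so $u_M$ is integrable. The growth bound follows from (3). ∎

## 7. Recovering the potential

Let $M$ be as in Lemma 6, with $s,\rho,S$ as in §2. We show that $M=M_v$ for some $v\in L^2$. The next lemma is a special case of the known theory of Weyl functions (see [15]). We prove it by the Schur algorithm, which also tracks the symmetries.

**Lemma 7.** *There is $v\in L^2$ such that, for every $\lambda\in\mathbb C_+$, all vectors $\xi$ in the range of $M_v(\lambda)\binom{s(\lambda)}I$ satisfy $\xi^*J\xi\le0$. It is Hermitian if $P$ is even, and real if $P$ is real.*

**Proof.** Fix an integer $n\ge1$ and put $b(\lambda)=(in-\lambda)/(in+\lambda)$. For a strict contraction $\alpha$, the matrix
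$$U(\alpha)=\begin{pmatrix}(I-\alpha\alpha^*)^{-1/2}&0\\0&(I-\alpha^*\alpha)^{-1/2}\end{pmatrix}\begin{pmatrix}I&-\alpha\\-\alpha^*&I\end{pmatrix}$$
is $J$-unitary. Starting from $s_0=s$, put $\alpha_k=s_k(in)$ and $L_k=\operatorname{diag}(b^{-1}I_p,I_q)\,U(\alpha_k)$. Define $s_{k+1}$ by

$$L_k\binom{s_k}I=\binom{s_{k+1}}IH_k,\qquad H_k=(I-\alpha_k^*\alpha_k)^{-1/2}(I-\alpha_k^*s_k).\tag{14}$$

By Schwarz's lemma, $s_{k+1}$ is analytic and contractive in $\mathbb C_+$. On $\mathbb R$,
$$I-s_k^*s_k=H_k^*(I-s_{k+1}^*s_{k+1})H_k .$$
By induction each $s_k$ is a strict contraction on $\mathbb R$, so $\|\alpha_k\|<1$ and the recursion continues.

Let $\eta_k\ge0$ be the Poisson integral at $in$ of $-\log\det(I-s_k^*s_k)$. The functions $H_k^{\pm1}$ are bounded and analytic, and $H_k(in)=(I-\alpha_k^*\alpha_k)^{1/2}$. Hence $\eta_k=\eta_{k+1}-\log\det(I-\alpha_k^*\alpha_k)$. With (7), this gives
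$$\sum_k\operatorname{tr}\alpha_k^*\alpha_k\le\eta_0=2u_M(in)\le2c/n .$$

Set $v_n=-n\alpha_k$ on $[k/n,(k+1)/n)$ for $0\le k<n$. Then $\|v_n\|_2^2\le2c$, and we pass to a subsequence converging weakly to some $v$. For fixed $\lambda$, the fundamental solutions of (1) for $v_n$ are bounded in $H^1(0,1)$. By compactness and uniqueness they converge uniformly to the one for $v$. Thus $M_{v_n}(\lambda)\to M_v(\lambda)$.

We have $b=1+2i\lambda/n+O(n^{-2})$. So $e^{i\lambda/n}L_k$ differs from the transfer matrix of $v_n$ over the $k$-th interval by $O(n^{-2}+\|\alpha_k\|^2)$. These errors sum to $O(1/n)$. All partial products are bounded, because $\sum_{k<n}\|\alpha_k\|\le\sqrt{2c}$. Therefore
$$e^{i\lambda}L_{n-1}\cdots L_0\to M_v(\lambda).$$
By (14), the form $\xi^*J\xi$ is nonpositive on the range of $L_{n-1}\cdots L_0\binom sI$. This passes to the limit.

If $P$ is real, then $s$ is real on the positive imaginary axis. If $P$ is even, then $MJ\Sigma M^*=J\Sigma$ on that axis. The upper left block of this identity reads $AB^*=BA^*$, so $s$ is Hermitian there. Both properties pass to every $s_k$, because $b$ is real on the axis and
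$$b\,s_{k+1}=-\alpha_k+(I-\alpha_k\alpha_k^*)^{1/2}s_k(I-\alpha_k^*s_k)^{-1}(I-\alpha_k^*\alpha_k)^{1/2}.$$
They therefore pass to $v$. ∎

**End of the proof of Theorem 1.** Let $W=M_v$ and $K=WM^{-1}$. The function $K$ is entire and $\det K=1$. In $\mathbb C_+$,

$$K\begin{pmatrix}I&0\\ \rho&I\end{pmatrix}=\left(W\binom{A^{-1}}0,\ \ W\binom sI S^{-1}\right).\tag{15}$$

We show that the right side is bounded. Write $y=\operatorname{Im}\lambda$.

For the first block column, Gronwall's inequality gives $\|W\|=O(e^y)$. Lemma 6 gives
$$\|A^{-1}\|\le\|A\|^{p-1}/|\det A|=O(e^{-y}).$$

For the second, $S^{-1}$ is the lower right block of $M^{-1}$, so $\|S^{-1}\|=O(e^y)$. Let $\psi$ solve (1) with $\psi(0)$ in the range of $\binom sI$. The function $\psi^*J\psi$ is nondecreasing, and it is nonpositive at $x=1$ by Lemma 7. Hence $|\psi_1|\le|\psi_2|$ on $[0,1]$, and (1) gives
$$\tfrac12\bigl(|\psi_2|^2\bigr)'\le\bigl(\|v(x)\|-y\bigr)|\psi_2|^2 .$$
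Thus $\|W\binom sI\|=O(e^{-y})$.

Since $\|\rho\|\le1$, equation (15) shows that $K$ is bounded in $\mathbb C_+$. So is $K^{-1}$, because $\det K=1$. The identity $K(\bar\lambda)^*JK(\lambda)=J$ then bounds $K$ in the lower half-plane. By Liouville's theorem, $K$ is a constant $J$-unitary matrix.

Since $Q$ is off-diagonal, dominated convergence in the iteration series for (1) gives
$$e^{-y}W(iy)\to\operatorname{diag}(I,0),\qquad e^{-y}W(iy)^{-1}\to\operatorname{diag}(0,I).$$
So $e^{-y}M(iy)\to K^{-1}\operatorname{diag}(I,0)$. By (4), the upper left block of $K^{-1}$ has $1$ as its only eigenvalue. Its singular values are at least $1$ and have product $1$, so it is unitary and hence equals $I$.

Now $J$-unitarity forces $K=\operatorname{diag}(I,K_2)$ with $K_2$ unitary. Finally $e^{-y}M(iy)^{-1}\to\operatorname{diag}(0,K_2)$, and (4) gives $K_2=I$. Thus $M=M_v$ and $P=P_v$. ∎

## 8. Hill operators

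**Proof of Theorem 2: necessity.** Condition (H1) follows from the constancy of the Wronskian of solutions at $E$ and $\bar E$. Condition (H2) follows from the self-adjointness of the quasi-periodic problems.

For large $y$, the map $r\mapsto-\mathcal R_y(V-r^2)$ is a contraction of the unit ball of continuous periodic Hermitian functions. Its fixed point satisfies
$$r'=2yr+V-r^2,\qquad \|r\|_2=O(1/y).$$
Solutions of $\phi'=(r-y)\phi$ solve the Hill equation at $E=-y^2$. They give $m$ multipliers of the form $e^{-y}(1+O(1/y))$, with product $\exp(-my+\int_0^1\operatorname{tr}r)$. The other $m$ multipliers are their reflections in the unit circle.

Integrating the equation for $r$ gives $-2y\int_0^1\operatorname{tr}r=\int_0^1\operatorname{tr}V-\|r\|_2^2$. This proves (2). If $V$ is real, then $\Delta_V$ is real for real $E$ and $z$.

**Sufficiency.** By (2) and (H1), there are no unimodular roots when $E$ is large and negative. A real translation of $E$ preserves the hypotheses, with a different $c_0$, and corresponds to adding a constant to $V$. So we may assume that there are no unimodular roots for $E\le0$.

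Then $P(\lambda,z)=\Delta(\lambda^2,z)$ is even and satisfies (b) with $p=q=m$. By Theorem 1, $P=P_v$ with $v\in L^2$ Hermitian. If $\Delta$ is real for real arguments, we may take $v$ real symmetric. In the variables $\phi=\psi_1+\psi_2$ and $\chi=\psi_1-\psi_2$, system (1) reads

$$\phi'=v\phi-i\lambda\chi,\qquad \chi'=-v\chi-i\lambda\phi.\tag{16}$$

It remains to show that the Miura transform $V=v'+v^2$ belongs to $L^2$.

Take $\lambda=iy$ with $y$ large. By the contraction estimate, equation (8) has only one solution in the unit ball of $L^\infty$. Both $\beta$ and $\beta^*$ solve it, so $\beta$ is Hermitian. Put
$$r=v+2y\beta(I+\beta)^{-1}.$$
Then $r$ is Hermitian, and $r\to0$ in $L^2$ by (9).

The solutions decaying at $+\infty$ satisfy $\chi=\mu\phi$ with $\mu=(\beta-I)(\beta+I)^{-1}$, and $r-y=y\mu+v$. Substituting in (16) gives

$$\phi'=(r-y)\phi,\qquad (r-v)'=2yr-r^2+v^2,\tag{17}$$

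where $r-v$ is periodic and absolutely continuous. The first equation and (5) give $u(iy)=-\int_0^1\operatorname{tr}r$. Integrating the trace of the second and using (2), we get
$$\|r\|_2^2=\|v\|_2^2-2y\,u(iy)=\|v\|_2^2-2c_0+O(y^{-2}).$$
The left side tends to $0$. Hence $2c_0=\|v\|_2^2$, and $yr$ is bounded in $L^2$.

By (17), $-2yr=V-r'-r^2$, which tends to $V$ in the sense of distributions. So $V\in L^2$. In particular $v'=V-v^2\in L^1$, and $v$ is absolutely continuous.

For $\lambda\ne0$, the periodic invertible substitution $(\phi,\chi)\mapsto(\phi,\phi')$ turns (16) into $-\phi''+V\phi=\lambda^2\phi$. Therefore $\Delta=\Delta_V$. The potential $V$ is Hermitian, and it is real when $v$ is. ∎

**Proof of Corollary 3.** One direction follows from $\Delta_{V_1\oplus V_2}=\Delta_{V_1}\Delta_{V_2}$. Conversely, let $\Delta_V=\Delta_1\Delta_2$, with $E$ translated as above.

On each irreducible component $Z$ of $\{\Delta_V=0\}$, the function $\log|z|$ takes both signs. Otherwise its sum over the fibres of $Z$ would be a harmonic function of one sign on $\mathbb C$. That sum would be constant, contrary to (2) and (H1).

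So $Z$ contains an arc on which $|z|=1$. By (H2), the reflection $(E,z)\mapsto(\bar E,1/\bar z)$ fixes this arc, and therefore preserves $Z$. Hence each $\Delta_i$ is hyperbolic. It has equally many large and small roots at $E=-y^2$, and satisfies the first condition in (2).

Apply (5) to $\Delta_V(\lambda^2,z)$ and to its two factors. When $\gamma\in L^1(\mathbb R)$,
$$\frac1\pi\int_{\mathbb R}\gamma\,dt-y\,u(iy)=\frac1\pi\int_{\mathbb R}\frac{t^2\gamma(t)}{t^2+y^2}\,dt .$$
By monotone convergence, the second condition in (2) is therefore equivalent to $\int(1+t^2)\gamma\,dt<\infty$. Since $\gamma=\gamma_1+\gamma_2$ with $\gamma_i\ge0$, it holds for both factors. Theorem 2 gives $\Delta_i=\Delta_{V_i}$. ∎
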